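\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\bm{E}}
\newcommand{\Prob}{\bm{P}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof of the Central Limit Theorem for an\\ Adaptive Randomly Reinforced Urn Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adaptive randomly reinforced urn, the reinforcement of a color is suspended while its proportion exceeds an estimated threshold. Ghiglietti, Vidyashankar and Rosenberger proved a central limit theorem for the number of sampled balls when the thresholds are refreshed at exponentially spaced times. We give a short proof of this theorem, and of the law of large numbers on which it rests, using only textbook martingale results. The main step is a one-step inequality for the squared distance between the urn proportion and the threshold, weighted by the number of balls. It replaces the harmonic moments, couplings and crossing times of the original argument. The proof needs only that the mean error of the estimated threshold be $o(n^{-1/4})$, and an example shows that $O(n^{-1/4})$ is not enough.
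\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 60F05, 60F15; secondary 60G42.

\noindent\textbf{Keywords:} clinical trials, Lyapunov function, martingales, randomly reinforced urn, target allocation.

\section{Introduction}

A randomly reinforced urn (RRU) holds $Y_{1,n}$ red and $Y_{2,n}$ white balls at time $n$. Each sampled ball goes back into the urn with a random number of new balls of its own color, with mean $m_1$ for red and $m_2$ for white. If $m_1\neq m_2$, the red proportion $Z_n$ tends to $0$ or $1$; see \cite{MPS}. To reach a limit inside $(0,1)$, Aletti, Ghiglietti and Paganoni \cite{AGP} introduced the modified RRU (MRRU), whose replacement matrix at step $n+1$ is
\[
\begin{bmatrix}
D_{1,n+1}\ind_{\{Z_n\le\rho_1\}}&0\\
0&D_{2,n+1}\ind_{\{Z_n\ge\rho_2\}}
\end{bmatrix},
\qquad 0<\rho_2\le\rho_1<1 .
\]
Ghiglietti, Vidyashankar and Rosenberger \cite{GVR} replaced $\rho_1$ and $\rho_2$ by sequential estimates, and called the result the adaptive RRU (ARRU). They proved a law of large numbers (LLN) for $Z_n$ and, as their main theorem, a central limit theorem (CLT) for the number $N_{1,n}$ of red draws.

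Let $r_n$ be the threshold that limits the color with the larger mean. As observed in \cite{GVR}, $N_{1,n}-\sum_{i<n}r_i$ is a martingale plus the remainder $\sum_{i<n}(Z_i-r_i)$, and the difficulty is to show that this remainder is negligible on the scale $\sqrt n$. In \cite{GVR} this takes four ingredients: an LLN proved by counting up-crossings, harmonic moments of the total number of balls $Y_n$, excursion estimates obtained by coupling with auxiliary urns, and an analysis of the first crossing time after each update.

Here we sum a one-step inequality for $V_n=Y_n(Z_n-r_n)^2$ and obtain the pathwise bound
\begin{equation}\label{eq:intro}
\sum_{i<n}|Z_i-r_i|=O\big(\log n+K_n^2\big)\quad\text{a.s.},
\qquad K_n:=\sum_{i=1}^n\sqrt i\,|r_i-r_{i-1}| .
\end{equation}
Under the assumptions of \cite{GVR}, $\E[K_n]=O(\log n)$, and the CLT follows at once. The weight $Y_n$ makes the second-order terms telescope to $\log Y_n$, so we need no estimate of how fast the urn grows beyond the trivial upper bound. The only other input is the LLN, which we prove in a few lines by passing to log-odds. No result on urns is quoted in the proofs.

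We now describe related work and the ideas we borrow. The only earlier proof of this CLT that we know is the one in \cite{GVR}. The sequel \cite{AGV} proves consistency under weaker conditions and limit laws for $m_1=m_2$, and \cite{BCPR} treats random barriers when the two colors have equal reinforcements. Both use the conditional drift of $Z_n$, whose computation for the RRU goes back to \cite{MPS}. Comparing $\log Y_{j,n}$ with $m_j\sum_{i<n}1/Y_i$ is a known device for the RRU; see \cite[Lemma 4.2]{ZHCC} for an exponential form, and \cite{MF,Zhang} for the resulting growth rates. Our Lemma~\ref{lem:log} is its version with thresholds. The squared distance to a target is the classical Lyapunov function of stochastic approximation \cite{RS}, and charging the motion of the target to its path length is familiar from online optimization \cite{Zink}. The contribution of this paper is the bound \eqref{eq:intro}, the proof built on it, and the sharp rate condition.

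\subsection{Applications to clinical trials}

In a trial, the colors are treatments, the reinforcements are transformed responses, and the thresholds estimate a desired allocation. For this purpose it is useful that our hypothesis involves only the mean absolute error of the estimates, and that reinforcements may vanish, as binary responses do. Biased coin designs with a discontinuous rule also track an estimated target, but they act on $N_{1,n}/n$ directly rather than through an urn. They were analyzed by a last-passage argument in \cite{HZH}; see \cite{YDK,Zhang26} for recent work on several treatments.

\subsection{Structure of the paper}

Section~\ref{sec:model} defines the model, states the results and compares our hypothesis with that of \cite{GVR}. Section~\ref{sec:prelim} contains the two estimates that we need. Section~\ref{sec:proofs} deduces the LLN and the CLT. It ends with the example showing sharpness, which is not part of the proof of either theorem. Numbered results of \cite{GVR} refer to the arXiv version of February 2015.

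\section{Model assumptions, notation and main results}\label{sec:model}

The urn starts with $Y_{1,0}=y_{1,0}>0$ red and $Y_{2,0}=y_{2,0}>0$ white balls. Write
\[
y_0=y_{1,0}+y_{2,0},\qquad Y_n=Y_{1,n}+Y_{2,n},\qquad Z_n=Y_{1,n}/Y_n .
\]
Let $X_n$ be the indicator that the $n$th draw is red, and let $N_{1,n}=\sum_{i=1}^nX_i$. The draws, the urn composition and two thresholds $0<r_{2,n}\le r_{1,n}<1$ are adapted to a filtration $\{\F_n;n\ge0\}$. With
\[
W_{1,n}=\ind_{\{Z_n\le r_{1,n}\}},\qquad W_{2,n}=\ind_{\{Z_n\ge r_{2,n}\}},
\]
the urn evolves by
\[
Y_{1,n+1}=Y_{1,n}+X_{n+1}D_{1,n+1}W_{1,n},\qquad
Y_{2,n+1}=Y_{2,n}+(1-X_{n+1})D_{2,n+1}W_{2,n}.
\]
Given $\F_n$, the draw $X_{n+1}$ is Bernoulli$(Z_n)$ and is independent of $(D_{1,n+1},D_{2,n+1})$. The reinforcements take values in $[0,b]$, and $\E[D_{j,n+1}|\F_n]=m_j$ for constants $m_1,m_2>0$. The model of \cite{GVR} is the case of i.i.d.\ reinforcements with values in $[a,b]$, $a>0$.

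Throughout, $m_1\neq m_2$ and $0<\rho_2\le\rho_1<1$ are constants. A threshold symbol without its color index refers to the color with the larger mean. Thus $(r_n,\rho)=(r_{1,n},\rho_1)$ if $m_1>m_2$, and $(r_n,\rho)=(r_{2,n},\rho_2)$ otherwise.

\subsection{Law of large numbers}

The first result is Theorem 2.1 and Corollary 2.1 of \cite{GVR}.

\begin{thm}\label{thm:LLN}
If $r_n\to\rho$ a.s., then $Z_n\to\rho$ and $N_{1,n}/n\to\rho$ a.s.
\end{thm}

\subsection{Central limit theorem}

Let $0<\hat\rho_{2,n}\le\hat\rho_{1,n}<1$ be $\F_n$-measurable estimates of $\rho_2$ and $\rho_1$. Fix $q>1$ and let $t_k=[q^k]$ for $k\geq 0$, where $[\cdot]$ is the integer part. The urn is run with the most recently refreshed estimates:
\begin{equation}\label{eq:schedule}
r_{j,0}=\hat\rho_{j,0},\qquad r_{j,n}=\hat\rho_{j,t_k}\quad\text{for }t_k\le n<t_{k+1},\qquad j=1,2 .
\end{equation}
These thresholds are denoted by $\tilde\rho_{j,n}$ in \cite{GVR}. Set $\bar\rho_n=n^{-1}\sum_{i=0}^{n-1}r_i$.

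\begin{thm}\label{thm:CLT}
Let the thresholds be given by \eqref{eq:schedule}, and assume that
\begin{equation}\label{eq:rate}
\E\big[|\hat\rho_n-\rho|\big]=o(n^{-1/4}).
\end{equation}
Then
\begin{equation}\label{eq:CLT}
\sqrt n\left(\frac{N_{1,n}}n-\bar\rho_n\right)\ \stackrel{d}{\to}\ \mathcal N\big(0,\rho(1-\rho)\big).
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 2.2 of \cite{GVR} obtains \eqref{eq:CLT} from the tail bound
\begin{equation}\label{eq:tail}
\Prob\big(|\hat\rho_{j,n}-\rho_j|>\epsilon\big)\le c_1\exp(-n\epsilon^2),
\qquad \epsilon>0,\quad n\ge n_0,\quad j=1,2 .
\end{equation}
Integrating over $\epsilon$ gives
\begin{equation}\label{eq:c1}
\E\big[|\hat\rho_n-\rho|\big]=O(n^{-1/2}),
\end{equation}
which implies \eqref{eq:rate}. So Theorem~\ref{thm:CLT} contains that theorem. It also contains the variant in \cite[Remark 2.1]{GVR}, which assumes \eqref{eq:c1} together with two further conditions that we do not need.
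\end{rem}

Constant thresholds give Corollary 2.2 of \cite{GVR}.

\begin{cor}
In the MRRU, $\sqrt n\,(N_{1,n}/n-\rho)\stackrel{d}{\to}\mathcal N(0,\rho(1-\rho))$.
\end{cor}

The next result shows that \eqref{eq:rate} cannot be relaxed to $O(n^{-1/4})$.

\begin{prop}\label{prop:sharp}
Let $m_1>m_2$, $\rho_1=\rho_2=1/2$ and $q>1$. There are a constant $\kappa$ and estimates with $|\hat\rho_{j,n}-1/2|\le\kappa n^{-1/4}$ for all $n\ge1$ and $j=1,2$, such that \eqref{eq:CLT} fails for the thresholds \eqref{eq:schedule}.
\end{prop}

\begin{rem}
In \eqref{eq:tail}, $c_1$ and $n_0$ do not depend on $\epsilon$. The wording in \cite{GVR} would let them depend on $\epsilon$, but the proof there uses the uniform version, since it deduces $\sup_k\E[q^{k/2}|\hat\rho_{t_k}-\rho|]<\infty$ from the tail bound. Without uniformity the statement is false. Indeed, for the estimates of Proposition~\ref{prop:sharp}, the probability in \eqref{eq:tail} is zero as soon as $n\ge(\kappa/\epsilon)^4$.
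\end{rem}

\section{Logarithmic growth and related asymptotics}\label{sec:prelim}

We use three standard facts about a square integrable martingale $M_n$ with $M_0=0$ and predictable quadratic variation $\langle M\rangle_n$.
\begin{itemize}
\item[(M1)] $M_n$ converges a.s.\ on $\{\langle M\rangle_\infty<\infty\}$; see \cite[\S12.13]{Williams}.
\item[(M2)] $M_n/\langle M\rangle_n\to0$ a.s.\ on $\{\langle M\rangle_\infty=\infty\}$; see \cite[\S12.14]{Williams}.
\item[(M3)] If the increments are bounded by a constant and $\langle M\rangle_n/n$ converges a.s.\ to a constant $\sigma^2$, then $M_n/\sqrt n\stackrel{d}{\to}\mathcal N(0,\sigma^2)$; see \cite[Corollary 3.1]{HH}.
\end{itemize}
By (M1) and (M2), $\sup_n(M_n-\langle M\rangle_n)<\infty$ a.s., and $M_n=o(n)$ a.s.\ when the increments are bounded by a constant.

Exchanging the colors replaces $(Z_n,r_{1,n},r_{2,n})$ by $(1-Z_n,1-r_{2,n},1-r_{1,n})$ and preserves the model and both theorems. We therefore assume from now on that $m_1>m_2$, so that $r_n=r_{1,n}$. Put
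\[
\Delta_n=Z_n-r_n,\qquad h_n=m_1W_{1,n}-m_2W_{2,n},\qquad \gamma=\min\{m_2,\,m_1-m_2\}>0 .
\]
If $\Delta_n>0$, then $W_{1,n}=0$ and $W_{2,n}=1$. If $\Delta_n\le0$, then $W_{1,n}=1$. Hence $W_{1,n}+W_{2,n}\ge1$, and
\begin{equation}\label{eq:sign}
h_n\le-\gamma\ \text{ if }\Delta_n>0,\qquad h_n\ge\gamma\ \text{ if }\Delta_n\le0 .
\end{equation}
Note also that $Y_n\le y_0+bn$, so $\sum_n1/Y_n=\infty$.

\subsection{Logarithmic growth}

\begin{lem}\label{lem:log}
For $j=1,2$, the sequence $\log Y_{j,n}-m_j\sum_{i<n}W_{j,i}/Y_i$ converges a.s.\ to a finite limit. Moreover, $Y_n\to\infty$ a.s.
\end{lem}

\begin{proof}
Let $u_i=(Y_{j,i+1}-Y_{j,i})/Y_{j,i}\in[0,b/y_{j,0}]$. Color $j$ is drawn with probability $Y_{j,i}/Y_i$, so $\E[u_i|\F_i]=m_jW_{j,i}/Y_i$. Also,
\[
u_i^2\le\frac{b\,u_i}{Y_{j,i}}=b(1+u_i)\left(\frac1{Y_{j,i}}-\frac1{Y_{j,i+1}}\right),
\]
so by telescoping $\sum_iu_i^2$ is bounded by a deterministic constant. Therefore $\sum_i(u_i-\E[u_i|\F_i])$ converges a.s.\ by (M1), and $\sum_i(u_i-\log(1+u_i))$ converges because its terms lie in $[0,u_i^2/2]$. Since $\log(Y_{j,n}/y_{j,0})=\sum_{i<n}\log(1+u_i)$, the first claim follows. Adding it over the two colors gives
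\[
\log(Y_{1,n}Y_{2,n})\ge m_2\sum_{i<n}\frac1{Y_i}-O(1)\to\infty\quad\text{a.s.}\qedhere
\]
\end{proof}

\subsection{A pathwise bound}

The following theorem holds for any adapted thresholds. Recall that $K_n=\sum_{i=1}^n\sqrt i\,|r_i-r_{i-1}|$.

\begin{thm}\label{thm:track}
Suppose that $r_n\to\rho$ and $Z_n\to\rho$ a.s. Then there is an a.s.\ finite random variable $C$ such that
\[
A_n:=\sum_{i=0}^{n-1}|\Delta_i|\ \le\ C\big(\log n+K_n^2\big)\qquad\text{for all }n\ge2 .
\]
\end{thm}

\begin{proof}
Let $V_n=Y_n\Delta_n^2$ and $\eta_{n+1}=(Y_{n+1}-Y_n)(X_{n+1}-Z_n)$. The definition of the urn gives
\begin{equation}\label{eq:step}
Z_{n+1}-Z_n=\frac{\eta_{n+1}}{Y_{n+1}},\qquad |\eta_{n+1}|\le Y_{n+1}-Y_n\le b,\qquad
\E[\eta_{n+1}|\F_n]=Z_n(1-Z_n)h_n .
\end{equation}

\emph{One step.} First move the urn and keep the threshold fixed. By \eqref{eq:step} and the inequality $1-1/x\le\log x$,
\[
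Y_{n+1}(Z_{n+1}-r_n)^2=Y_{n+1}\Delta_n^2+2\Delta_n\eta_{n+1}+\frac{\eta_{n+1}^2}{Y_{n+1}}
\le V_n+b\Delta_n^2+2\Delta_n\eta_{n+1}+b\log\frac{Y_{n+1}}{Y_n}.
\]
Then move the threshold. Since $x^2\le(x+\delta)^2+2|x||\delta|$,
\[
V_{n+1}\le Y_{n+1}(Z_{n+1}-r_n)^2+2\sqrt{V_{n+1}Y_{n+1}}\,|r_{n+1}-r_n| .
\]
Combine these inequalities and sum them. With $V_n^*=\max_{0\le i\le n}V_i$, and using $Y_i\le(y_0+b)i$ for $i\ge1$, we get
\begin{equation}\label{eq:sum}
V_n\le V_0+\sum_{i<n}\big(2\Delta_i\eta_{i+1}+b\Delta_i^2\big)+b\log\frac{Y_n}{y_0}+2K_n\sqrt{(y_0+b)V_n^*}.
\end{equation}

\emph{The drift.} The martingale $R_n=\sum_{i<n}2\Delta_i(\eta_{i+1}-\E[\eta_{i+1}|\F_i])$ has $\langle R\rangle_n\le4b^2\sum_{i<n}\Delta_i^2$. Hence $R_n\le C_1+4b^2\sum_{i<n}\Delta_i^2$ for all $n$, with $C_1$ a.s.\ finite. By \eqref{eq:sign}, $\Delta_ih_i\le-\gamma|\Delta_i|$. So the sum in \eqref{eq:sum} is at most
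\[
C_1-\sum_{i<n}\Big\{2\gamma Z_i(1-Z_i)-(b+4b^2)|\Delta_i|\Big\}\,|\Delta_i| .
\]
The expression in braces tends a.s.\ to $2c$, where $c=\gamma\rho(1-\rho)>0$. The sum in \eqref{eq:sum} is therefore at most $C_2-cA_n$ for all $n$, with $C_2$ a.s.\ finite.

\emph{Conclusion.} The last term of \eqref{eq:sum} is at most $V_n^*/2+2(y_0+b)K_n^2$. Thus, for all $n\geq 0$,
\[
V_n+cA_n\le B_n+\tfrac12V_n^*,\qquad B_n:=V_0+C_2+b\log\frac{Y_n}{y_0}+2(y_0+b)K_n^2 .
\]
The right-hand side of the inequality is nondecreasing in $n$. Taking the maximum over times up to $n$ gives $V_n^*\le B_n+V_n^*/2$, that is, $V_n^*\le2B_n$. Hence $cA_n\le2B_n$, and the theorem follows from $Y_n\le y_0+bn$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section $M_n=\sum_{i=1}^n(X_i-Z_{i-1})$. This martingale has increments bounded by $1$, and $\langle M\rangle_n=\sum_{i<n}Z_i(1-Z_i)$.

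\subsection{Proof of the LLN}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Let $\ell(z)=\log(z/(1-z))$ and $S_n=\sum_{i<n}h_i/Y_i$. We fix an outcome for which $r_n\to\rho$ and the conclusions of Lemma~\ref{lem:log} hold. Since $\ell(Z_n)=\log Y_{1,n}-\log Y_{2,n}$, the sequence
\[
s_n:=S_n-\ell(Z_n)+\ell(r_n)
\]
has a finite limit $s$. The difference $S_n-s_n=\ell(Z_n)-\ell(r_n)$ has the sign of $\Delta_n$.

Fix $\epsilon>0$, and consider only $n$ beyond the point where $|s_n-s|<\epsilon$ and $|h_n|/Y_n<\epsilon$ hold permanently. By \eqref{eq:sign}, whenever $S_n$ lies outside $I=[s-\epsilon,s+\epsilon]$, its next step is toward $I$ and has length between $\gamma/Y_n$ and $\epsilon$. Since $\sum_n1/Y_n=\infty$, the sequence $S_n$ enters $I$, and afterwards it stays within distance $\epsilon$ of $I$. As $\epsilon$ is arbitrary, $S_n\to s$. Hence $\ell(Z_n)-\ell(r_n)\to0$, and $Z_n\to\rho$.

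Finally, $N_{1,n}=M_n+\sum_{i<n}Z_i$ and $M_n=o(n)$ a.s., so $N_{1,n}/n\to\rho$ a.s.
\end{proof}

\subsection{Proof of the central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Let $e_k=\E[|\hat\rho_{t_k}-\rho|]$. By \eqref{eq:rate}, $e_k=o(q^{-k/4})$. In particular $\sum_ke_k<\infty$, so $r_n\to\rho$ a.s., and Theorem~\ref{thm:LLN} gives $Z_n\to\rho$ a.s. Write
\begin{equation}\label{eq:split}
N_{1,n}-n\bar\rho_n=M_n+\sum_{i<n}\Delta_i .
\end{equation}
Since $\langle M\rangle_n/n\to\rho(1-\rho)$ a.s., (M3) gives $M_n/\sqrt n\stackrel{d}{\to}\mathcal N(0,\rho(1-\rho))$.

The threshold changes only at the times $t_k$. So
\[
\E[K_n]\le1+\sum_{k\ge1:\,t_k\le n}\sqrt{t_k}\,(e_k+e_{k-1})=o(n^{1/4}),
\]
because the $k$th term is $o(q^{k/4})$ and $t_k\le n$ implies $q^k<n+1$. By Markov's inequality, $K_n^2/\sqrt n\to0$ in probability. By Theorem~\ref{thm:track}, $A_n/\sqrt n\to0$ in probability. The last sum in \eqref{eq:split} is at most $A_n$ in absolute value, so Slutsky's theorem gives \eqref{eq:CLT}.
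\end{proof}

\begin{rem}
Under \eqref{eq:c1}, the variables $J_k=\sqrt{t_k}\,|\hat\rho_{t_k}-\hat\rho_{t_{k-1}}|$ have bounded means. Then $\E[K_n]=O(\log n)$, so $A_n/\log^2n$ is bounded in probability. Also $\sum_kJ_k/k^2<\infty$ a.s., so $K_n=O(\log^2n)$ and $A_n=O(\log^4n)$ a.s. This sharpens the almost sure estimate $o(\sqrt n)$ for the remainder obtained in \cite{GVR}.
\end{rem}

\begin{rem}
The proof shows that \eqref{eq:CLT} holds for any adapted thresholds such that $r_n\to\rho$ a.s.\ and $K_n/n^{1/4}\to0$ in probability. For instance, under \eqref{eq:c1} one may refresh the estimates at the times $1,2^5,3^5,\dots$. The mean errors at these times are summable, and $\E[K_n]=O(n^{1/5})$.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}
Let $\kappa=6\sqrt{b/m_2}$, $\epsilon_0=1/4$ and $\epsilon_n=\min\{1/4,\kappa n^{-1/4}\}$ for $n\geq1$. Define
\[
\hat\rho_{1,n}=\hat\rho_{2,n}=
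\begin{cases}
1/2+\epsilon_n&\text{if }Z_n\le1/2,\\
1/2-\epsilon_n&\text{if }Z_n>1/2.
\end{cases}
\]
This is not circular, since $Z_n$ depends only on earlier thresholds. By construction, $|\Delta_t|\ge\epsilon_t$ at every update time $t$.

Theorem~\ref{thm:LLN} gives $Z_n\to1/2$ a.s. We have $\E[Y_{n+1}-Y_n|\F_n]\ge m_2\min\{Z_n,1-Z_n\}$, and the martingale part of $Y_n$ is $o(n)$ a.s. Hence, a.s., $Y_n\ge m_2n/3$ for all large $n$. By \eqref{eq:step}, $|Z_{n+1}-Z_n|\le3b/(m_2n)$ for all large $n$.

Let $t=t_k$ and $w=[m_2t\epsilon_t/(6b)]$, so that $w=O(t^{3/4})$. Almost surely, for large $k$, the threshold is constant on the window $t\le i<t+w$, and $|Z_i-Z_t|\le\epsilon_t/2$ there. On this window $\Delta_i$ therefore keeps one sign and $|\Delta_i|\ge\epsilon_t/2$. Thus
\[
\left|\sum_{i=t}^{t+w-1}\Delta_i\right|\ge\frac{w\epsilon_t}2\sim\frac{m_2\kappa^2}{12b}\sqrt t=3\sqrt t .
\]
On the other hand, $\E[(M_{t+w}-M_t)^2]\le w=o(t)$. Writing $G_n=N_{1,n}-n\bar\rho_n$, we conclude from \eqref{eq:split} that
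\[
\Prob\big(|G_{t+w}-G_t|>2\sqrt t\,\big)\to1\qquad\text{as }k\to\infty .
\]
If \eqref{eq:CLT} held, both $G_t/\sqrt t$ and $G_{t+w}/\sqrt t$ would converge in distribution to $\mathcal N(0,1/4)$. The upper limit of the last probability would then be at most $2\Prob(|\mathcal N(0,1/4)|>1)\le1/2$, a contradiction.
\end{proof}

\end{document}
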